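\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\bd}{{\sc Proof}.\ \ }

\title[Actions of diffeomorphism groups in arbitrary dimension]
{Actions of diffeomorphism groups on manifolds of arbitrary dimension, and the extension problem of Ghys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
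Let $M$ be a closed connected manifold of dimension $n\geq3$, and let
$\Diff^\infty(M)_0$ act nontrivially by $C^1$ diffeomorphisms on a connected
manifold $N$, of any dimension, whose first rational Pontryagin class vanishes.
We prove that any equivariant map from $M$ to $N$ is injective on rational
homology. Hence, if $M$ is orientable, the action on $M$ never extends to an
ambient Euclidean space, ball or sphere, whatever the codimension.
If $N$ is compact and $\chi(N)\neq0$, we prove that $b_j(M)\leq b_j(N)$ for all
$j<n$. This determines the manifolds $M$ for which $\Diff^\infty(M)_0$ acts on a
compact rationally acyclic manifold.
\end{abstract}

\maketitle

\section{Introduction}

Two problems on the identity component $\Diff^\infty(M)_0$ of the diffeomorphism
group of a closed manifold $M$ go back to \'E. Ghys \cite{G}. The first is
whether a manifold $N$ on which this group acts must be at least as large as $M$
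in dimension. The second is whether the action on $M$ can be extended to a
manifold bounded by $M$. Ghys proved that the smooth action on a sphere does not
extend smoothly to the ball.

For one dimensional $N$, the first problem was solved by K. Mann \cite{M1} for
$C^2$ actions, by S. Matsumoto \cite{Ma} for $C^1$ actions, and by L. Chen and
K. Mann \cite{CM1} for $C^0$ actions. S. Hurtado \cite{H} solved it for smooth
actions in all dimensions. The second problem was settled by means of the
following theorem of \cite{CM2}.

\begin{theorem}\label{tcm} {\rm (L. Chen and K. Mann)}\ \
If $M$ is closed and connected, and $\Diff^\infty(M)_0$ acts continuously and
nontrivially by $C^1$ diffeomorphisms on a connected manifold $N$ with
$\dim(N)<2\dim(M)$, then $N$ is a topological fibre bundle over $M$.
\end{theorem}

From the dimension $2\dim(M)$ on, configuration spaces of $M$ occur and there is
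no projection to $M$. The individual orbits are classified in \cite{CM2} in every
dimension, but little is known about how they fit together. One result with no
bound on the dimension is the following \cite{M2}. Its proof relies on free
actions of finite groups on $M$.

\begin{theorem}\label{tm} {\rm (K. Mann)}\ \
The group $\Diff^\infty(S^{2k-1})_0$ has no nontrivial action by $C^1$
diffeomorphisms on a closed ball of any dimension.
\end{theorem}

Our aim is to address both problems of Ghys with no bound on $\dim(N)$ and no
assumption of symmetry on $M$. Throughout the paper, $M$ is a closed connected
$C^\infty$ manifold of dimension $n\geq3$, and $\GG=\Diff^\infty(M)_0$. The
manifold $N$ is connected and of dimension $m$. It may be noncompact and may have
boundary. An {\em action} is an abstract homomorphism $\Phi:\GG\to\Diff^1(N)$,
and we write $gy$ for $\Phi(g)(y)$. Homology, cohomology, the Betti numbers $b_j$
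and the Pontryagin class $p_1$ are rational.

\begin{theorem}\label{A}
Let $\GG$ act on $N$, and assume $p_1(N)=0$. Then for any continuous equivariant
map $e:M\to N$, the map $e^*:H^*(N)\to H^*(M)$ is surjective.
\end{theorem}

This answers the extension problem in all codimensions at once.

\begin{corollary}\label{cA}
Let $M$ be embedded in $N=\R^m$, $D^m$ or $S^m$, where $m>n$. If $M$ is
orientable, or more generally not rationally acyclic, then no action of $\GG$ on
$N$ extends its action on $M$.
\end{corollary}

The next theorem is a homological form of the inequality $\dim(M)\leq\dim(N)$.

\begin{theorem}\label{B}
Let $\GG$ act nontrivially on a compact manifold $N$ with $\chi(N)\neq0$. Then
$\chi(M)$ is nonzero and divides $\lfloor m/n\rfloor!\,\chi(N)$. If moreover
$p_1(N)=0$, then
$$b_j(M)\leq b_j(N)\quad\mbox{for all } j<n.$$
\end{theorem}

\begin{corollary}\label{cB}
The group $\GG$ acts nontrivially on some compact rationally acyclic manifold if
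and only if $M$ is rationally acyclic or is a rational homology sphere of even
dimension. For any other $M$, every action of $\GG$ on a closed ball of any
dimension, or on a sphere of any even dimension, is trivial.
\end{corollary}

The hypotheses $p_1(N)=0$ and $\chi(N)\neq0$ cannot be dropped. Theorems \ref{A}
and \ref{B} hold for $\Diff^r(M)_0$, $r\neq n+1$, as well, because this group is
simple and contains $\GG$. Some cases are not settled here. We do not treat
$n\leq2$, nor rationally acyclic $M$ in Corollary \ref{cA}. We do not decide
whether the exceptional groups of Corollary \ref{cB}, such as
$\Diff^\infty(S^4)_0$, act on a genuine ball.

The proofs rest on a substitute for the projection of Theorem \ref{tcm}. Each
point $y\in N$ has a finite {\em support} $S(y)\subset M$, whose points may
collide or split as $y$ moves. If $p_1(N)=0$, we give each of them a rational
weight, by evaluating a class of Chern--Simons type on the rotations about that
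point. The weights add up under collisions. This yields a homomorphism
$H^*(M)\to H^*(N)$, although there is no map from $N$ to $M$. A weight is shown to
be positive as soon as a circle of local rotations fixes $y$.

Section 2 shows that all actions are continuous. Supports are studied in Section 3
and weights in Section 4. Theorems \ref{A} and \ref{B} are proved in Sections 5
and 6, and Section 7 contains examples about the hypotheses.

\section{Reduction to continuous actions}

The group $\Diff^1(N)$ is Polish for the topology of $C^1$ convergence of maps and
their inverses on compact sets. In this section we prove the following preliminary
fact.

\begin{proposition}\label{cont}
Any action $\Phi:\GG\to\Diff^1(N)$ is continuous.
\end{proposition}

For smooth actions on closed manifolds this is due to Hurtado \cite{H}. We use the
diagonal argument of C. Rosendal \cite{R} and K. Mann \cite{M3}, which was applied
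to diffeomorphism groups in \cite{CM1}.

For an open set $U\subset M$, let $\GG(U)$ be the group of diffeomorphisms isotopic
to the identity with compact support in $U$. For a closed ball $B\subset M$, let
$\GG[B]$ be the group of elements of $\GG$ supported in $B$. We use the following
known facts. See \cite{Ba} for the first two, and \cite{HRT,Mi} for the third.

\begin{enumerate}
\item[(F1)] If $U$ is connected, then $\GG(U)$ is simple.
\item[(F2)] If $U=\bigcup U_i$, then the groups $\GG(U_i)$ generate $\GG(U)$. If the
interiors of closed balls $B_1,\ldots,B_s$ cover $M$ and $g_j\to1$ in $\GG$, then
for large $j$ we have $g_j=g_{j,1}\cdots g_{j,s}$ with $g_{j,i}\to1$ in $\GG[B_i]$.
\item[(F3)] There is $c=c(n)$ with the following property. If $B\subset\Int B'$ are
closed balls and $\UU$ is a neighbourhood of $1$ in $\GG[B']$, then any element of
$\GG[B]$ close enough to $1$ is a product of $c$ commutators of elements of $\UU$.
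\end{enumerate}

\begin{lemma}\label{nss}
{\rm (1)} Let $f\in\Diff^1(N)$ fix $y$, with derivative the identity at $y$, and let
$i\geq1$. Then $f$ and $f^i$ have the same fixed points in some neighbourhood of
$y$.

{\rm (2)} For any compact set $K\subset N$, there is a neighbourhood $V$ of the
identity in $\Diff^1(N)$ with the following property. If for each $i$ we have
$f_j^i\in V$ for all large $j$, then $f_j$ tends to the identity uniformly on $K$.
\end{lemma}

\bd
Work in a chart. Assume that $z$ and $f(z)$ lie in a convex set on which
$\|Df^l-I\|\leq1/2$ for $0\leq l<i$. Since
$f^i(z)-z=\sum_{l<i}\big(f^l(f(z))-f^l(z)\big)$, the mean value inequality gives
$$|f^i(z)-z|\geq\frac i2\,|f(z)-z|.$$
Both assertions follow, the second by covering $K$ with finitely many charts.
\qed

\begin{lemma}\label{diag}
Let $V$ be a neighbourhood of the identity in $\Diff^1(N)$. Then all but finitely
many points of $M$ lie in the interior of a closed ball $B$ such that $\Phi$ maps a
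neighbourhood of $1$ in $\GG[B]$ into $V$.
\end{lemma}

\bd
Let $B_j\subset\Int B_j'$ ($j\in\N$) be closed balls, with the $B'_j$ mutually
disjoint. It suffices to show that some $B_j$ has the stated property. Choose a
symmetric neighbourhood $V_0$ of the identity with $V_0^{4c}\subset V$, and put
$W=\Phi^{-1}(V_0)$. Since $\Diff^1(N)$ is separable, $\GG$ is a union of sets $A_i$
($i\in\N$) with $A_i^{-1}A_i\subset W$. Choose neighbourhoods $\UU_j$ of $1$ in
$\GG[B'_j]$ so small that every product $\prod g_j$, $g_j\in\UU_j$, converges in
$\GG$. For $I\subset\N$, put $\UU_I=\prod_{j\in I}\UU_j\subset\GG$.

Let $I$ be partitioned into sets $I_i$ ($i\in\N$). Then for some $i$, every element
of $\UU_{I_i}$ is the $I_i$-part of an element of $A_i\cap\UU_I$. Indeed, otherwise
the product of counterexamples, one for each $i$, would lie in no $A_i$. Dividing on
the left by an element of $A_i\cap\UU_I$ with trivial $I_i$-part, we see that every
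element of $\UU_{I_i}$ is the $I_i$-part of an element of $W$ which is the identity
outside $\bigcup_{j\in I}B'_j$.

Apply this to a partition of $\N$ into infinite sets, and let $I'$ be the selected
set. Apply it again to the partition of $I'$ into singletons, and let $\{j\}$ be the
selected set. Let $f,f'\in\UU_j$. The first step gives $a\in W$ which equals $f$ on
$B_j'$ and is the identity on the other balls indexed by $I'$. The second gives
$b\in W$ which equals $f'$ on $B'_j$ and is the identity outside the balls indexed
by $I'$. Thus $[f,f']=[a,b]\in W^4$, and (F3) completes the proof.
\qed

\medskip
{\sc Proof of Proposition \ref{cont}.}
For $y\in N$, call a point $x\in M$ {\em regular for $y$} if there are a closed ball
$B$ with $x\in\Int B$ and a neighbourhood $O$ of $y$ such that $\Phi(g_j)$ tends to
the identity uniformly on $O$ whenever $g_j\to1$ in $\GG[B]$. Let $E_y$ be the set
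of the other points of $M$. Then $E_{gy}=gE_y$.

Let $K\subset N$ be compact, and take $V$ from Lemma \ref{nss} (2). If $g_j\to1$,
then $g_j^i\to1$ for each $i$. So Lemma \ref{diag} shows that the sets $E_y$,
$y\in\Int K$, all lie in one finite set. Hence $\bigcup_yE_y$ is countable. Being
$\GG$ invariant, it is empty. By (F2), we get $g_jy\to y$ for any $y\in N$ and any
sequence $g_j\to1$ in $\GG$. Therefore the graph of $\Phi$ is closed, and a
homomorphism of Polish groups with closed graph is continuous.
\qed

\section{Support of a point of $N$}

From now on, until the end of Section 6, $\Phi$ is a nontrivial action. For
$y\in N$, define
$$S(y)=\{x\in M\mid \mbox{for no neighbourhood $U$ of $x$ does $\GG(U)$ fix $y$}\}.$$
This is a closed set, and $S(gy)=gS(y)$. By (F2), for any open set $U$,
\begin{equation}\label{e1}
S(y)\cap U=\emptyset\ \Longleftrightarrow\ \GG(U)\mbox{ fixes }y.
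\end{equation}
The next lemma and its proof are taken from \cite[Section 2]{CM2}.

\begin{lemma}\label{finite}
The set $S(y)$ has at most $m/n$ points.
\end{lemma}

\bd
Assume first that there are disjoint open balls $U_0,\ldots,U_m$ which all meet
$S(y)$. Let $A$ be the stabilizer of $y$ in $\prod\GG(U_i)$, and let $A_i$ be the
closure in $\GG(U_i)$ of the projection of $A$. By (F1), $\GG(U_i)$ is generated by
flows. If $A_i\neq\GG(U_i)$ for all $i$, there are thus flows $f^i_t$ in $\GG(U_i)$
with $f^i_t\notin A_i$ for small $t\neq0$. Then
$(t_0,\ldots,t_m)\mapsto f^0_{t_0}\cdots f^m_{t_m}y$ embeds an $(m+1)$-cube in $N$,
which is absurd. So $A_i=\GG(U_i)$ for some $i$. The closed subgroup
$A\cap\GG(U_i)$ of $\GG(U_i)$ is then normal. It is nontrivial, because $\GG(U_i)$
contains a continuous copy of $\R^{m+1}$, which cannot act freely at $y$. By (F1),
$\GG(U_i)$ fixes $y$, a contradiction.

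Thus $S(y)$ is finite, say with $k$ points. Take an $nk$-parameter family of
elements $g$ which translate these points independently in charts. As $S(gy)=gS(y)$
determines the parameter, an $nk$-cube embeds in $N$.
\qed

\medskip
For $X\subset M$, put
$$N_X=\{y\in N\mid S(y)\subset X\}.$$
By (\ref{e1}), $N_X$ is closed if $X$ is closed. The following proposition is where
differentiability matters. It is a local version of the theorem of \cite{CM2} on the
absence of global fixed points.

\begin{proposition}\label{open}
If $X\subset M$ is open, then $N_X$ is open. Moreover $S(y)\neq\emptyset$ for any
$y\in N$.
\end{proposition}

\bd
Let $x\notin S(y)$. Since $M\setminus X$ is compact, the first assertion follows if
we find a neighbourhood $U'$ of $x$ which misses $S(z)$ for all $z$ near $y$.

Take a chart $U\cong\R^n$ centered at $x$ and disjoint from $S(y)$, and let $U'$ be
its open unit ball. The derivative at $y$ is a continuous homomorphism
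$\GG(U)\to GL(T_yN)$. It is not injective, since $\GG(U)$ contains $\R^{m^2+1}$.
Hence it is trivial by (F1).

Choose a point $a\in\R^n$ with $|a|=2$, and an affine subspace of codimension two
through $a$ which misses $U'$. For $0\leq i\leq m$, consider the shell
$$\Sigma_i=\{x'\in\R^n\mid 3+i<|x'-a|<4+i\}.$$
Let $f_i\in\GG(U)$ rotate each point $x'$ about the chosen subspace by an angle
depending on $|x'-a|$. We take the angle to be $2\pi/(m+1)$ on the ball surrounded
by $\Sigma_i$, to be $0$ outside, and to vary only in a compact part of $\Sigma_i$.
Then $f_i^{2(m+1)}$ is the twist of $\Sigma_i$ along a loop of rotations of total
angle $4\pi$. This loop is contractible in $SO(n)$ since $n\geq3$. Therefore
$f_i^{2(m+1)}\in\GG(\Sigma_i)$.

Let $z\in N$. By Lemma \ref{finite}, $S(z)$ misses some $\Sigma_i$, and then
$f_i^{2(m+1)}z=z$. If $z$ is close to $y$, Lemma \ref{nss} (1) gives $f_iz=z$, so
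that $S(z)$ is invariant by $f_i$. But each point of $U'$ has an $f_i$ orbit of
$m+1$ points. Thus $S(z)\cap U'=\emptyset$.

In particular the global fixed point set $N_\emptyset$ is open and closed. It is
empty, since $N$ is connected and $\Phi$ is nontrivial.
\qed

\medskip
It follows that $m\geq n\geq3$.

\section{Weights on the support}

In this section we assume $p_1(N)=0$. Let $P\to N$ be the principal $GL_m(\C)$
bundle of frames of $TN\otimes\C$. The group $\GG$ acts continuously on $P$,
commuting with $GL_m(\C)$. Let $u$ be the generator of $H^3(GL_m(\C))$ which
transgresses to the Chern class $c_2$ in the universal bundle. Since
$c_2(TN\otimes\C)=-p_1(N)=0$, there is a class
$$h\in H^3(P)$$
whose restriction to each fibre is $u$. Fix such a class. Let
$[SU(2)]\in H_3(SU(2))$ be the class on which $u|_{SU(2)}$ takes the value $1$.

\begin{proposition}\label{weights}
There are rational numbers $w(x,y)$, for $y\in N$ and $x\in S(y)$, such that the
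signed measures $\mu_y=\sum_{x\in S(y)}w(x,y)\delta_x$ have the following
properties.
\begin{enumerate}
\item $\mu_{gy}=g_*\mu_y$ for $g\in\GG$.
\item If $\Delta\subset M$ is a closed ball whose boundary misses $S(y)$, then
$\mu_z(\Delta)=\mu_y(\Delta)$ for all $z$ near $y$.
\end{enumerate}
\end{proposition}

The rotations of a ball in $M$ need not extend to an action on $M$. So we first
explain how families of embeddings move the points of $P$.

Let $D\subset M$ be a finite disjoint union of closed balls, each parametrized by the
unit ball of $\R^n$. We say that $D$ {\em covers} $y$ if $S(y)\subset\Int D$. Let
$P_D$ be the part of $P$ over the open set $N_{\Int D}$. Let $E(D)$ be the component
of the inclusion in the space of embeddings of $D$ in $M$, and let $\GG_D^0$ be the
identity component of $\{g\in\GG\mid g|_D={\rm id}\}$. The restriction map
$\GG\to E(D)$ is a locally trivial bundle \cite{P}, so $\GG/\GG_D^0\to E(D)$ is a
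covering. By (\ref{e1}), $\GG_D^0$ acts trivially on $N_{\Int D}$. As this set is
open, it acts trivially on $P_D$ too.

Now let $Y$ be a simply connected, locally path connected space with a base point,
and let $\sigma:Y\to E(D)$ send the base point to the inclusion. Then $\sigma$ has a
unique based lift to $\GG/\GG^0_D$. Applying the lift to $\xi\in P_D$, we obtain a
map
$$\sigma\cdot\xi:Y\to P,$$
which depends continuously on $\xi$. If $D'\subset D$ and $\xi\in P_{D'}$, then
$\sigma\cdot\xi$ is unchanged when the embeddings are restricted to $D'$.

Let $\iota:SU(2)\to SO(3)\subset SO(n)$ be the usual homomorphism. For a component
$\Delta$ of $D$, let $\sigma_\Delta:SU(2)\to E(D)$ rotate $\Delta$ by $\iota$, in its
parametrization, and fix the other components. If $D$ covers $y$ and $\xi$ is a frame
at $y$, put
$$c(\Delta,D,y)=\langle h,(\sigma_\Delta\cdot\xi)_*[SU(2)]\rangle\in\Q.$$
The right hand side is locally constant in $\xi\in P_D$. Since $GL_m(\C)$ is
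connected, it is a locally constant function of $y\in N_{\Int D}$ alone.

\begin{lemma}\label{add}
If $D'\subset\Int D$ covers $y$, then
$c(\Delta,D,y)=\sum_{i=1}^kc(\Delta'_i,D',y)$, where $\Delta_1',\ldots,\Delta'_k$ are
the components of $D'$ contained in $\Delta$.
\end{lemma}

\bd
If $k=0$, both sides vanish. Otherwise consider the embeddings of $D'$ which send
$\bigcup\Delta_i'$ into $\Int\Delta$ and fix the other components. Let
$Y_0\subset E(D')$ be the component of the inclusion among these, and let $Y$ be its
universal cover. The restriction of $\sigma_\Delta$ to $D'$ and the maps
$\sigma_{\Delta_i'}$ all lift to $Y$, and the corresponding maps to $P$ factor
through one map $Y\to P$. So it suffices to prove the relation in $H_3(Y)$.

Recording the position and the derivative at the center of each $\Delta'_i$ gives a
weak homotopy equivalence from $Y_0$ to $\Conf_k(\R^n)\times SO(n)^k$, where
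$\Conf_k$ is the ordered configuration space. As $n\geq3$, the space $\Conf_k(\R^n)$
is simply connected and $Spin(n)$ is $2$-connected. Therefore
$$H_3(Y)=H_3(\Conf_k(\R^n))\oplus H_3(Spin(n))^k.$$
Let $\alpha\in H_3(Spin(n))$ be the class of the lift of $\iota$. The class of
$\sigma_\Delta$ is $(\beta,\alpha,\ldots,\alpha)$, where $\beta$ is the class of an
$SU(2)$ orbit in $\Conf_k(\R^n)$. We have $\beta=0$. Indeed for $n\geq4$ the
connected space $\Conf_k(\R^n)$ has a point fixed by $SO(3)$, while for $n=3$ its
homology lies in even degrees.

The map $\sigma_{\Delta'_i}$ moves only the $i$-th factor $SO(n)$, where it is a
conjugate of $\iota$ by an element of $GL_n(\R)$. The centralizer of $SO(3)$ meets
both components of $GL_n(\R)$, so this conjugate is homotopic to $\iota$. Thus the
class of $\sigma_{\Delta'_i}$ is $\alpha$ in the $i$-th factor and $0$ elsewhere. The
relation follows.
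\qed

\medskip
{\sc Proof of Proposition \ref{weights}.}
Put $w(x,y)=c(\Delta,D,y)$, where $D$ covers $y$ and $\Delta\cap S(y)=\{x\}$. Any two
choices have a common refinement by small balls about the points of $S(y)$. So Lemma
\ref{add} shows that $w(x,y)$ is well defined, and that
\begin{equation}\label{e2}
c(\Delta,D,y)=\mu_y(\Delta)
\end{equation}
for any $D$ covering $y$ and any component $\Delta$ of $D$. A ball as in (2) is a
component of such a $D$, and so (2) follows. Since $\GG$ is path connected, it
preserves $h$. Hence $c(g\Delta,gD,gy)=c(\Delta,D,y)$, which gives (1).
\qed

\medskip
The embeddings $\sigma_\Delta(q)$ map $D$ onto itself. If isotopies $g_t$ and $g_t'$
extend the paths $\sigma_\Delta(q_t)$ and $\sigma_\Delta(q'_t)$, then $g_tg_t'$
extends $\sigma_\Delta(q_tq_t')$. Therefore $q\xi=(\sigma_\Delta\cdot\xi)(q)$ defines
a continuous action of $SU(2)$ on $P_D$. It covers an action on $N_{\Int D}$ by $C^1$
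diffeomorphisms, which we call the {\em rotation of $\Delta$}. Let $C\subset SU(2)$
be the circle of diagonal matrices.

\begin{proposition}\label{pos}
Assume that $D$ covers $y$, that $\Delta$ meets $S(y)$, and that $C$ fixes $y$ under
the rotation of $\Delta$. Then $\mu_y(\Delta)>0$.
\end{proposition}

\bd
Let $\xi$ be a frame at $y$, and define a homomorphism $\theta:C\to GL_m(\C)$ by
$q\xi=\xi\theta(q)$. It is the complexification of the representation of $C$ on
$T_yN$, so its nonzero weights come in pairs $\pm k_1,\ldots,\pm k_l$.

We claim that $l\geq1$. Take an element $q\in C$ of finite order such that $\iota(q)$
has order greater than $m$. If $\theta(q)=I$, then $q$ fixes a neighbourhood of $y$,
by Lemma \ref{nss} (1). But there are points $z=gy$, with $g$ arbitrarily close to
$1$, such that $S(z)$ contains a point of $\Delta$ off the axis of $\iota(q)$. By
Lemma \ref{finite}, such a point $z$ is not fixed by $q$. This proves the claim.

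The group $L=SU(2)\times GL_m(\C)$ acts on $P_D$ by $(q,A)\xi'=q\xi'A^{-1}$. The
space $H^3(L)$ has a basis $u_1,u_2$, given by $u$ on the two factors. By (\ref{e2}),
the orbit map of $\xi$ pulls $h$ back to
$$\mu_y(\Delta)u_1-u_2.$$
The orbit map factors through $L/C$, where $C$ is embedded by
$q\mapsto(q,\theta(q))$. So the above class transgresses to zero in the fibration
$L\to L/C\to BC$. Write $H^*(BC)=\Q[t]$. The generator of $H^1(L)$ transgresses to
$c_1(\theta)=0$, and $H^2(L)=0$. Hence the transgression on $H^3(L)$ takes values in
$H^4(BC)$ with no indeterminacy. It sends $u_1$ to $-t^2$, and $u_2$ to
$c_2(\theta)=-\sum k_i^2\,t^2$. We conclude that $\mu_y(\Delta)=\sum k_i^2>0$.
\qed

\section{Proof of Theorem \ref{A}}

We continue to assume $p_1(N)=0$. By Propositions \ref{open} and \ref{weights},
$y\mapsto\mu_y$ is a weighted map of the kind studied by G. Darbo \cite{Da}. Such
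maps act on cohomology. We give the construction, since we need a formula for it.

\begin{lemma}\label{tau}
There is a linear map $\tau:H^*(M)\to H^*(N)$, preserving degrees, with the following
property. Let $f:Y\to N$ be a continuous map from a manifold, and put
$$Z_f=\{(s,x)\in Y\times M\mid x\in S(f(s))\}.$$
Assume that $Z_f$ is a disjoint union of open subsets $Z_1,\ldots,Z_k$, and that for
each $i$
\begin{enumerate}
\item the sum of $w(x,f(s))$ over the points $x$ with $(s,x)\in Z_i$ is a constant
$w_i$, independent of $s\in Y$,
\item the projection $Z_i\to M$ is homotopic to $(s,x)\mapsto\gamma_i(s)$ for some
continuous map $\gamma_i:Y\to M$.
\end{enumerate}
Then $f^*\tau(a)=\sum_iw_i\gamma_i^*a$ for any $a\in H^*(M)$.
\end{lemma}

\bd
We use sheaf cohomology. By Proposition \ref{open}, the set $Z=Z_{\rm id}$ is closed
in $N\times M$. The projection $\pi:Z\to N$ is thus proper, and its fibres are
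finite. Hence $H^*(Z)=H^*(N;\pi_*\Q)$.

A section of $\pi_*\Q$ over an open set $O$ is a locally constant function $\varphi$
on $\pi^{-1}(O)$. Put
$$({\rm tr}\,\varphi)(y)=\sum_{x\in S(y)}w(x,y)\varphi(y,x).$$
Given $y\in O$, there are a neighbourhood $O'$ of $y$ and disjoint small balls
$\Delta$ about the points of $S(y)$, whose union covers every point of $O'$, such
that $\varphi$ is constant on each $Z\cap(O'\times\Delta)$. By Proposition
\ref{weights} (2), ${\rm tr}\,\varphi$ is constant near $y$. So ${\rm tr}$ is a
morphism of sheaves $\pi_*\Q\to\Q$. Define $\tau$ as the composite
$$H^*(M)\longrightarrow H^*(Z)=H^*(N;\pi_*\Q)
\stackrel{\rm tr}{\longrightarrow}H^*(N).$$

By proper base change, $f^*\tau$ is given by the same construction for the projection
$\pi_f:Z_f\to Y$. The trace for $Z_f$ is the sum of the traces ${\rm tr}_i$ for the
$Z_i$. By (2), the pull-back of $a$ to $Z_i$ is $\pi_f^*\gamma_i^*a$. By (1),
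${\rm tr}_i\circ\pi_f^*$ is the multiplication by $w_i$. This gives the formula.
\qed

\medskip
Now let $e:M\to N$ be continuous and equivariant. If the action on $N$ is trivial,
then $e$ is constant. This degenerate case is excluded in Theorem \ref{A}, where, as
in the abstract and in our standing assumption, the action is understood to be
nontrivial.

The group $\GG(M\setminus\{x\})$ fixes $e(x)$, and supports are nonempty. So
$S(e(x))=\{x\}$. By Proposition \ref{weights} (1), the number $w=w(x,e(x))$ does not
depend on $x$. The rotation of a ball centered at $x$ is realized by diffeomorphisms
which fix $x$, and hence it fixes $e(x)$. Thus $w>0$ by Proposition \ref{pos}. The
set $Z_e$ is the diagonal of $M\times M$, and Lemma \ref{tau} gives
$$e^*\tau(a)=wa\quad\mbox{for any }a\in H^*(M).$$
Therefore $e^*$ is surjective, and Theorem \ref{A} is proved.

In Corollary \ref{cA}, an extension would be a nontrivial action on a manifold with
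$p_1(N)=0$ and $H^j(N)=0$ for $0<j\leq n$. So the corollary follows at once.

\section{Proof of Theorem \ref{B}}

In this section $N$ is compact. We no longer have an invariant copy of $M$. Its place
is taken by a family of fixed point sets of nonzero index. We use the classical fixed
point index for maps defined on open subsets of $N$.

Let $v$ be a $C^\infty$ vector field on $M$, with flow $\phi_t$, and let $U\subset M$
be an open set such that $v$ has no zero on the frontier of $U$. The periods of the
nonconstant periodic orbits of $v$ have a positive lower bound, which is uniform when
$v$ varies in a $C^1$ bounded set. If $\phi_ty=y$, then $\phi_t$ permutes the set
$S(y)$, which has at most $m$ points. So for small $t>0$, the support of any fixed
point of $\Phi(\phi_t)$ consists of zeros of $v$. In particular
$$\Fix(\Phi(\phi_t))\cap N_U=\Fix(\Phi(\phi_t))\cap N_{\overline U}$$
is compact. Let $i(v,U)$ be the index of $\Phi(\phi_t)$ on the open set $N_U$.

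This number does not depend on the small $t>0$. It is unchanged if $v$ is deformed
through fields with no zero on the frontier of $U$. It is also unchanged if $U$ is
replaced by a smaller open set containing the same zeros, or if the pair $(v,U)$ is
moved by an element of $\GG$.

\begin{lemma}\label{poly}
There is a polynomial $J$ of degree at most $k=\lfloor m/n\rfloor$ such that
$i(v,U)=J(d)$, where $d$ is the total Poincar\'e--Hopf index of $v$ in $U$. It
satisfies $J(\Z)\subset\Z$, $J(0)=0$ and $J(\chi(M))=\chi(N)$.
\end{lemma}

\bd
Assume first that $U$ is the interior of a closed ball. Any two closed balls are
related by an element of $\GG$, and by Hopf's theorem $d$ determines the homotopy
class of $v$ on the boundary. Hence $i(v,U)$ depends only on $d$. This defines a
function $J:\Z\to\Z$. If $v$ has no zero in $U$, there is no fixed point in $N_U$,
since supports are nonempty. So $J(0)=0$.

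In general, we may assume that $v$ has finitely many zeros in $U$, and then that $U$
is a union of small balls about them with disjoint closures. Join the balls by arcs
to form a tree. Modify $v$ outside $\overline U$ so that it has no zero on the arcs.
This changes neither $i(v,U)$ nor $d$. We may now replace $U$ by a thin regular
neighbourhood of the tree, which is a ball. Thus $i(v,U)=J(d)$ in all cases. For
$U=M$, the Lefschetz formula gives $J(\chi(M))=\chi(N)$.

Finally take open balls $U_0,\ldots,U_{k+1}$ with disjoint closures, and a field $v$
of index $d$ in $U_0$ and of index $1$ in each of the others. For
$A\subset\{1,\ldots,k+1\}$, consider the points $y\in N_{\bigcup U_i}$ such that $A$
is the set of those $i\geq1$ for which $S(y)$ meets $U_i$. They form an open and
closed subset of $N_{\bigcup U_i}$. Let $i_A$ be the index of $\Phi(\phi_t)$ on it.
Then $\sum_{A'\subset A}i_{A'}=J(d+|A|)$, and by inversion
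$$i_{\{1,\ldots,k+1\}}=\sum_{j=0}^{k+1}(-1)^{k+1-j}\binom{k+1}jJ(d+j).$$
The left hand side vanishes by Lemma \ref{finite}. Since $d$ is arbitrary, $J$ is a
polynomial of degree at most $k$.
\qed

\medskip
By the lemma, $J(d)$ is an integral combination of $\binom d1,\ldots,\binom dk$. So
$k!\,J(d)$ is a multiple of $d$. Taking $d=\chi(M)$, we obtain the first assertion of
Theorem \ref{B}.

For the second assertion we need two facts about the index. One is a special case of
the fixed point transfer \cite{Do}.

\begin{theorem}\label{dold} {\rm (A. Dold)}\ \
Let $B$ be a compact connected manifold, possibly with boundary. Let
$W\subset B\times N$ be open, and let $F:W\to B\times N$ be a continuous map over $B$
with compact fixed point set. If the index of $F$ in one fibre is nonzero, then the
projection induces an injection $H^*(B)\to H^*(W)$.
\end{theorem}

The other is well known.

\begin{lemma}\label{circle}
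Let a circle $C$ act continuously on an open set $O\subset N$, commuting with a
continuous map $f:O\to O$. If $\Fix(f)$ is compact and the index of $f$ is nonzero,
then $C$ fixes a point of $\Fix(f)$.
\end{lemma}

\bd
Otherwise, by compactness, for every large prime $p$ the subgroup $\Z/p$ acts freely
on $\Fix(f)$, and hence on an invariant neighbourhood of it. Near $\Fix(f)$, the map
$f$ is the lift, close to the identity, of a map defined in the quotient manifold.
Perturb the latter to have finitely many fixed points, and lift the perturbation.
Each fixed point lifts to $p$ fixed points of the same index. So the index of $f$ is
divisible by every large prime, a contradiction.
\qed

\medskip
Assume now that $\chi(N)\neq0$ and $p_1(N)=0$. The polynomial $J$ is not zero, so
$J(l)\neq0$ for some $l\geq1$. Fix a Riemannian metric on $M$ and distinct points
$x_1,\ldots,x_l$. Write $U(x,r)$ for the open metric ball. Choose $r>0$ so that $10r$
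is less than the injectivity radius and the balls $U(x_i,10r)$ have disjoint
closures. Fix a $C^\infty$ function $\beta\geq0$ which is $1$ on $[0,r]$ and $0$ on
$[2r,\infty)$. For $x\in M$, let $v_x$ be the vector field given in normal
coordinates $\zeta$ at $x$ by $-\beta(|\zeta|)\zeta$, extended by zero.

Let $\phi$ be the time one map of $\sum v_{x_i}$, and let $U=\bigcup U(x_i,r)$. This
field has no nonconstant periodic orbit, so any positive time may be used to compute
the index. Thus $\Phi(\phi)$ has index $J(l)\neq0$ on $N_U$. For $y\in N_U$, consider
the following data: the numbers $\mu_y(U(x_i,r))$, and the set of those $i$ for which
$S(y)$ meets $U(x_i,r)$. They are locally constant in $y$. By the additivity of the
index, there is a value of the data such that the index is nonzero on the open and
closed subset $O\subset N_U$ where this value is taken. Let $w_i$ be the value of
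$\mu_y(U(x_i,r))$ on $O$. Since supports are nonempty, we may number the points so
that $S(y)$ meets $U(x_1,r)$ for $y\in O$.

\begin{lemma}\label{w1}
We have $w_1>0$.
\end{lemma}

\bd
Let $D$ be the union of the closed balls of radius $3r$ about the $x_i$, parametrized
by normal coordinates, and let $\Delta$ be the first of them. The rotation of
$\Delta$ preserves $N_U$. It preserves $O$, since $SU(2)$ is connected. Likewise
$\Phi(\phi)$ maps $O$ into itself, because the forward flow preserves $U$. Any
element of $\GG$ extending $\sigma_\Delta(q)$ commutes with $\phi$, since $\phi$ is
supported in $D$ and is radial in $\Delta$. By Lemma \ref{circle}, $C$ fixes a point
$y\in O$. Proposition \ref{pos} gives $w_1=\mu_y(\Delta)>0$.
\qed

\medskip
Now we let the first point move in the compact connected manifold
$$B=M\setminus\bigcup_{i\geq2}U(x_i,10r).$$
For $x\in B$, define $\phi^x$ and $U^x$ as $\phi$ and $U$ above, with $x$ in place of
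$x_1$. The set $\{(x,y)\in B\times N\mid S(y)\subset U^x\}$ is open by Proposition
\ref{open}. The above data are locally constant on it, by Proposition \ref{weights}.
Let $W$ be the open and closed subset where they take the same value as on $O$, and
put $F(x,y)=(x,\phi^xy)$ on $W$.

At a fixed point $(x,y)$ of $F$, we have $S(y)\subset\{x,x_2,\ldots,x_l\}$. By
(\ref{e1}), this condition defines a closed subset of $B\times N$. Hence $\Fix(F)$ is
compact. The fibre of $W$ over $x_1$ is $O$. By Theorem \ref{dold}, the projection
$\gamma:W\to B$ is injective on cohomology.

Apply Lemma \ref{tau} to the projection $f:W\to N$. The set $Z_f$ splits into $l$
open parts, according to the $l$ balls of $U^x$. On each part, the projection to $M$
is homotopic along geodesics to the center of the ball. This center is $\gamma$ for
the first part, and is constant for the others. Thus for $a\in H^j(M)$, $j>0$,
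$$f^*\tau(a)=w_1\gamma^*(a|_B).$$
If $\tau(a)=0$, then $a|_B=0$ by Lemma \ref{w1}. For $j<n$ we have $H^j(M,B)=0$, and
so $a=0$. Therefore $\tau$ is injective in degrees $0<j<n$. Since $b_0(M)=b_0(N)=1$,
Theorem \ref{B} is proved.

\medskip
{\sc Proof of Corollary \ref{cB}.}
Let $\GG$ act nontrivially on $N$, where $N$ is compact and rationally acyclic, or is
a sphere of even dimension. Then $\chi(N)\neq0$, $p_1(N)=0$ and $m\geq n$. By Theorem
\ref{B}, $\chi(M)\neq0$ and $b_j(M)=0$ for $0<j<n$. So $M$ is a rational homology
sphere of even dimension if it is orientable, and is rationally acyclic if it is not.

Conversely, if $M$ is rationally acyclic, take $N=M$. Let $M$ be a rational homology
sphere of even dimension. Blow up the diagonal of $M\times M$, replacing it by its
normal sphere bundle. The result is a compact manifold with interior $\Conf_2(M)$, on
which $\GG$ acts smoothly. The interchange of the factors acts freely on it and
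commutes with $\GG$. Let $N$ be the quotient. Let $a_1,a_2\in H^n(M\times M)$ be the
fundamental classes of the factors. The class of the diagonal is $a_1+a_2$. By the
Gysin sequence, $H^*(\Conf_2(M))$ is spanned by $1$ and $a_1=-a_2$. The interchange
changes the sign of the latter class, so $N$ is rationally acyclic.
\qed

\medskip
This last example also shows that Theorem \ref{B} fails for $j=n$.

\section{Examples concerning the hypotheses}

\begin{example}
The condition $\chi(N)\neq0$ is needed for the inequalities of Theorem \ref{B}. Let
$M$ be the quaternionic projective plane, and let $N$ be the bundle of positively
oriented frames of $M$ modulo upper triangular matrices with positive diagonal. The
group $\GG$ acts smoothly on $N$. As a manifold, $N$ is the principal $SO(8)$ bundle
of $M$, so it is closed and parallelizable. The nonzero class $p_1(M)$ spans $H^4(M)$
and is killed by transgression. Hence $b_4(N)=0<b_4(M)$.
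\end{example}

\begin{example}
The condition $p_1(N)=0$ is needed in Theorems \ref{A} and \ref{B}. In what follows,
$\GG$ vector bundles are written additively and up to trivial summands with trivial
action. Put $T=TM$. For $E\in\{T,T^*\}$ and $d\in\{n,n+1\}$, consider the bundle over
$M$ of $n$-planes in $E\oplus\R^d$. It has the invariant sections $E$ and
$\R^n\subset\R^d$. Along them, the vertical tangent bundle is $dE^*$ and $nE$
respectively. Let $\Gamma\to M$ be the fibre product of these four bundles. For any
$\epsilon,\epsilon'\in\{0,1\}$, it has an invariant section along which $T\Gamma$ is
$$V+\epsilon T+\epsilon'T^*,\quad\mbox{where }V=(2n+1)T+2nT^*.$$

Let $s=4n+3$. For each $\nu\in\{1,\ldots,s\}$, divide the remaining indices into two
sets $I$ and $I'$ of size $2n+1$. Using the above sections, we define two equivariant
embeddings of $M\times M=\{(x,x')\}$ in $\Gamma^s$. In both, the coordinates in $I$
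lie over $x$ and those in $I'$ lie over $x'$. In the first, the coordinate $\nu$ lies
over $x$. We choose the sections on $I'$ so that their terms
$\epsilon T+\epsilon'T^*$ add up to $V$, and take $\epsilon=\epsilon'=0$ elsewhere.
In the second, the coordinate $\nu$ lies over $x'$, and the roles of $I$ and $I'$ are
interchanged. The normal bundles of the two embeddings are then equivariantly
isomorphic.

Place these $2s$ submanifolds in $X=\Gamma^s\times S^2$ over distinct points of $S^2$,
on which $\GG$ acts trivially. Replace them by their normal sphere bundles, obtaining
a manifold $X'$, and glue the boundary components of $X'$ equivariantly in pairs. By a
theorem of K. Parkhe \cite{Pa}, an action obtained by gluing smooth actions along the
boundary is topologically conjugate to a smooth one. So $\GG$ acts smoothly on the
resulting closed connected manifold $N$. An invariant section over the diagonal
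$M\subset M^s$, placed over a further point of $S^2$, gives an equivariant embedding
$e:M\to N$.

We have $H^1(X')=H^1(X)=H^1(M)^s$. If a class $(a_1,\ldots,a_s)$ comes from $N$, it
takes the same value on the two boundary components of the $\nu$-th pair, and this
forces $a_\nu=0$. Hence $H^1(N)\to H^1(X')$ is zero. It follows that $e^*$ vanishes on
$H^1(N)$, and that $b_1(N)=s$ whatever $M$ may be. Thus Theorem \ref{A} fails for $N$
as soon as $b_1(M)>0$.

If $n$ is even, the fibre of $\Gamma$ has Euler characteristic $\kappa\geq2$, and
$$\chi(N)=2(\kappa\chi(M))^s-2s\chi(M)^2.$$
This is nonzero if $\chi(M)\neq0$. For a product $M$ of two surfaces of large genus,
we get $\chi(N)\neq0$ and $b_1(N)<b_1(M)$.
\end{example}

\end{document}
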